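\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cQ}{\mathscr{Q}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\Oh}{\widehat{\mathscr{O}}}
\newcommand{\wh}{\widehat{\omega}}
\newcommand{\hotimes}{\mathbin{\widehat{\otimes}}}
\newcommand{\Bb}{\overline{B}}
\newcommand{\Nb}{\overline{N}}
\DeclareMathOperator{\ES}{ES}
\DeclareMathOperator{\es}{es}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HT}{HT}
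\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ig}{Ig}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title{Overconvergent Eichler-Shimura sequences without slope conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rodr\'iguez Camargo constructed a three-term complex relating the overconvergent cohomology of the modular curve to higher Coleman theory, and proved that its small slope part is exact near a classical weight. We compute the homology of the whole complex, infinite slope included, at finite level and over every disc of the weight space. For the support condition given by the radius of convergence of the universal character, the first map is injective and the second is surjective. The homology in the middle is made of overconvergent forms of non-positive integral weights. It vanishes if and only if the disc contains no arithmetic weight, and then we obtain an Eichler-Shimura decomposition of the full cohomology. We also prove an integral version over the Iwasawa algebra, with no ordinary projector, and determine its torsion.
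\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be any prime, put $C=\mathbb{C}_p$, and fix a neat tame level $K^p$. For $n\geq 1$ let $I\subset\GL_2(\Z_p)$ be the group of matrices which are upper triangular modulo $p^n$. We write $Y\subset X$ for the open and the compact modular curve of level $K^pI$, viewed as adic spaces over $C$, and $\omega$ for the modular line bundle. Let $\cW$ be the rigid space of characters of $\Z_p^\times$, let $\chi$ be its universal character, and let $\kappa\in\cO(\cW)$ be the derivative of $\chi$ at $1$.

Faltings's Hodge-Tate decomposition \cite{Fal} of the cohomology of $Y$ has two summands. Andreatta-Iovita-Stevens \cite{AIS} interpolated the projection onto the first. Rodr\'iguez Camargo used higher Coleman theory \cite{BP} to interpolate the inclusion of the second, and proved the following theorem.

\begin{theo}[{\cite[Theorem 4.2.2]{RC1}}]\label{TheoRC}
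Over an affinoid $\cV\subset\cW$ on which $\chi$ is $\delta$-analytic, and for $\epsilon\geq\delta\geq n$, there is a Galois and Hecke equivariant complex
\begin{equation}\label{eqRC}
0\to H^1_{1,c}(X,\omega^{-\chi})_\epsilon(\chi)\to H^1(X,A^\delta_\chi\hotimes\Oh)\to H^0_{w_0}(X,\omega^{\chi+2})_\epsilon(-1)\to 0.
\end{equation}
If $k\geq0$ is an integer in $\cV$ and $h<k+1$, its slope $\leq h$ part is exact over a neighbourhood of $k$, and splits there after inverting $\kappa+1$.
\end{theo}

Here $A^\delta_\chi$ is the $\delta$-analytic principal series. (The weights of \cite{RC1} are pairs of characters. A cyclotomic twist makes the second one trivial.) The terms of \eqref{eqRC} have infinite rank, but the exactness is deduced from classicality theorems and so only concerns a piece of finite rank. Later results in families \cite{AI,DRW} also bound the slope. Pan \cite{Pan} and Pilloni \cite{Pil} need no such bound, but they treat one weight at a time and pass to the limit over all levels at $p$ and all radii. Our goal is to remove the slope condition while keeping the family of weights, the level and the radii.

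We first put \eqref{eqRC} in a convenient form. Let $X_\infty\to X$ be the perfectoid modular curve and let $\xi:X_\infty\to\PP^1$ be the Hodge-Tate period map, in the coordinate for which $I$ preserves the unit disc. For $1\leq s<p^n$ the locus $\{|\xi|\leq s\}$ descends to an affinoid $X(s)\subset X$. We put
\[
H^0(X(s)^\dagger,-)=\varinjlim_{s'>s}H^0(X(s'),-).
\]
Let $\cA_{\chi,r}$ be the $\Oh$-module attached to the analytic functions on the disc $|z|\leq r$ with the action of weight $\chi$, and let $\cA^\dagger_\chi=\varinjlim_{r>1}\cA_{\chi,r}$. For an integer $\delta$, the representation $A^\delta_\chi$ is induced from the functions on one disc. By Shapiro's lemma and translation by $\diag(1,p^\delta)$, the last two terms of \eqref{eqRC} for $\epsilon=\delta$ are therefore $H^1(X,\cA_{\chi,1})$ and $H^0(X(1),\omega^{\chi+2})(-1)$, with $n$ replaced by $n+\delta$. So it suffices to work with one disc at a level which is deep enough.

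Now let $\cV=\Spa(R,R^\circ)$ be a closed disc of weights, of any radius. Such discs exhaust each component of $\cW$. Let $\rho<1$ be the radius of convergence of $(1+u)^\kappa=\sum_m\binom{\kappa}{m}u^m\in R[[u]]$. We assume that
\begin{equation}\label{eqLevel}
p^{-n}<\rho\qquad\text{and}\qquad \chi(1+u)=(1+u)^\kappa\ \text{ for }u\in p^n\Z_p .
\end{equation}
This holds for all large $n$, and in particular at the level produced by Shapiro's lemma. Let $W\subset X$ be the open locus $\{|\xi|>1/\rho\}$.

A maximal ideal $\fm\subset R$ is an \emph{arithmetic weight} if $\chi(u)\equiv u^k\psi(u)\bmod\fm$ for an integer $k=k_\fm\geq0$ and a character $\psi$ of finite order. Let $\Sigma$ be the set of these ideals. For $\fm\in\Sigma$, let $\omega_\fm$ be the sheaf of modular forms of weight $-k$ and character $\psi$, with coefficients in $R/\fm$ and with a Tate twist by $k$.

\begin{theo}[Theorem \ref{TheoMain}]\label{TheoIntroA}
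The Eichler-Shimura maps extend to a Galois and Hecke equivariant complex
\begin{equation}\label{eqMain}
0\to H^1_c(W,\omega^{-\chi})(\chi)\xrightarrow{\ES^\vee}H^1(X,\cA^\dagger_\chi)\xrightarrow{\ES}H^0(X(1)^\dagger,\omega^{\chi+2})(-1)\to0
\end{equation}
with the following properties.
\begin{enumerate}
\item The map $\ES^\vee$ is injective and the map $\ES$ is surjective.
\item The homology $\cE=\ker\ES/\im\ES^\vee$ is the space of overconvergent sections on $X(1/\rho)$ of an explicit sheaf, and
\[
\bigoplus_{\fm\in\Sigma}H^0(X(1/\rho)^\dagger,\omega_\fm)\ \subset\ \cE\ \subset\ \prod_{\fm\in\Sigma}H^0(X(1)^\dagger,\omega_\fm).
\]
\item There is a Galois and Hecke equivariant map $\sigma$ with $\ES\circ\,\sigma=\kappa+1$.
\item The complex is exact if and only if $\cV$ contains no arithmetic weight. In that case
\[
H^1(X,\cA^\dagger_\chi)=H^1_c(W,\omega^{-\chi})(\chi)\oplus H^0(X(1)^\dagger,\omega^{\chi+2})(-1).
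\]
\item The support condition is sharp. If $W$ is replaced by $\{|\xi|>s\}$ with $1/\rho<s<p^n$, the complex is never exact.
\end{enumerate}
\end{theo}

The passage from \eqref{eqRC} to \eqref{eqMain} changes the level, the radii and the support. Each comparison map is invertible up to a power of the Hecke operator at $p$, so the two complexes have the same finite slope parts. The next statement thus contains the exactness in Theorem \ref{TheoRC} and explains the bound $h<k+1$.

\begin{cor}[Corollary \ref{CorSlope}]
For every $h$ for which slope decompositions exist over $\cV$, the slope $\leq h$ part of \eqref{eqMain} is exact at both ends. Its homology in the middle is the direct sum, over $\fm\in\Sigma$, of the overconvergent forms of weight $-k_\fm$, character $\psi$ and slope $\leq h-k_\fm-1$.
\end{cor}

Our second result is integral. Let $\Lambda=\Z_p[[\Z_p^\times]]$. Let $\mathbb{H}$ be the first \'etale cohomology of $Y$ with coefficients in the continuous principal series $\mathscr{C}(\Z_p,\Lambda)$, with scalars extended to $\cO_C$. Let $\MM_\chi$ be Katz's module of $p$-adic modular forms of weight $\chi$ over $\Lambda\hotimes\cO_C$. Let $\mathbb{N}$ be the first cohomology with compact support of the integral modular sheaf of weight $-\chi$ on the perfectoid part of the $\Gamma_0(p^\infty)$-tower. Precise definitions are given in \S\ref{SubsecIntegral}. The word ``almost'' refers to the maximal ideal of $\cO_C$.

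\begin{theo}[Theorem \ref{TheoIntegral}]\label{TheoIntroB}
There is a Galois equivariant exact sequence of almost $\Lambda\hotimes\cO_C$-modules
\[
0\to\MM_\chi\to\mathbb{N}(\chi)\to\mathbb{H}\to\Big(\MM_{\chi+2}\ \oplus\ \widehat{\bigoplus_{j\geq1}}\ \MM_{\chi+2}^{U_p=0}/(\zeta_{p^j}-1)\Big)(-1)\to0 .
\]
In particular, the integral Eichler-Shimura map $\mathbb{H}\to\MM_{\chi+2}(-1)$ is almost surjective.
\end{theo}

\begin{remark}
We only treat the principal series and cohomology without support, which is the case displayed in \eqref{eqRC}. We make no claim about the variants for distributions or for compact support in \cite{RC1}. Theorem \ref{TheoIntroB} uses continuous rather than analytic coefficients, and its proof is independent of that of Theorem \ref{TheoIntroA}.
\end{remark}

Let us explain the proof of Theorem \ref{TheoIntroA}. By geometric Sen theory \cite{Pan,RC2}, the direct images of $\cA_{\chi,r}$ to the analytic site of $X$ are governed by the operator
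\[
\theta=(z-\xi)\circ\nabla,\qquad \nabla=\kappa-(z-\xi)\partial_z .
\]
The equation $\nabla\phi=0$ has the solution $(1-z/\xi)^\kappa$, which overconverges on the unit disc exactly when $|\xi|>1/\rho$. There $\theta$ is surjective and its kernel is a modular line bundle. Our main local result is a division theorem for $\nabla$ on the complementary region: $\nabla$ is split injective, and its cokernel is zero if $\cV$ has no arithmetic weight. The factor $z-\xi$ has as cokernel the overconvergent forms of weight $\chi+2$. The two regions meet without a gap, so the direct images are known on all of $X$ and no Hecke operator is needed.

In Section \ref{SecFlag} we study $\theta$ over the flag variety. In Section \ref{SecCurve} we pull back to the modular curve and compute the direct images. Section \ref{SecES} contains the proofs of the two theorems and a comparison with earlier work.

\subsection*{Notation}
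We normalize $|p|=p^{-1}$, and all radii lie in $p^{\Q}$. Characters are written additively, so $\chi+m$ is $u\mapsto\chi(u)u^m$. Completed tensor products of Banach spaces are over $\Q_p$, and $G_{\Q_p}$ acts trivially on the rings of coefficients. The twist by $\chi$ composed with the cyclotomic character is denoted by $(\chi)$. We give $X$ the log structure of the cusps. The cohomology of $\Oh$-modules is taken in the pro-Kummer-\'etale site \cite{DLLZ}, and $\lambda$ is the projection from this site to the analytic site. We write $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ for an element of $I$, and $\varpi=\diag(1,p)$.

\section{Principal series over the flag variety}\label{SecFlag}

\subsection{Discs of weights}

A disc of weights is a closed disc $\cV=\Spa(R,R^\circ)$ in $\cW_K$, where $K/\Q_p$ is finite and $R\cong K\langle w\rangle$. The Gauss norm $\|\cdot\|$ of $R$ is multiplicative. The map $\kappa:\cV\to\mathbb{A}^1$ is \'etale, being a logarithm. Hence, for $k\in\Z_{\geq0}$, the ring $R/(\kappa-k)$ is the product of the fields $R/\fm$ over the finitely many $\fm\in\Sigma$ with $k_\fm=k$.

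Since $\kappa$ is not constant, $\eta=\min_{a\in\Z_p}\|\kappa-a\|$ is positive. Define $\rho<1$ by
\[
\log\rho=\int_{\Z_p}\log\frac{|a|}{\max(|a|,\eta)}\,da ,
\]
where $da$ is the real Haar measure of mass one. For example $\rho=|p|^{1/(p-1)}/\eta$ if $\eta\geq1$, and $\rho=|p|^{1/(p^N(p-1))}$ if $\eta=p^{-N}$ with $N\geq0$. The following estimate is classical, cf.\ \cite[Chapter IV]{DGS}. It shows that $\rho$ is the radius used in the introduction.

\begin{lem}\label{LemBinomial}
There is a constant $c_0\geq1$ such that, for all $j\in\Z$ and $m\geq0$,
\[
\frac{\rho^{-m}}{c_0(m+1)}\leq\Big\|\binom{\kappa+j}{m}\Big\|\leq c_0\,\rho^{-m}.
\]
\end{lem}

\begin{proof}
Choose $a_0\in\Z_p$ with $\|\kappa-a_0\|=\eta$. Then $\|\kappa-l\|=\max(|a_0-l|,\eta)$ is a periodic function of $l\in\Z$. As $\int\log|a|\,da=\log|p|^{1/(p-1)}$, its geometric mean is $\mu=|p|^{1/(p-1)}/\rho$. Its product over $m$ consecutive integers is therefore $\mu^m$ up to a bounded factor. To finish, use $|p|^{m/(p-1)}\leq|m!|\leq p(m+1)|p|^{m/(p-1)}$.
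\end{proof}

Until \S\ref{SubsecIntegral} we fix $\cV$ and an integer $n$ satisfying \eqref{eqLevel}.

\subsection{Equivariant operators}

The group $\GL_2$ acts on the right on $\PP^1=\{[x:y]\}$. We put $\xi=y/x$. For $1\leq r<\rho p^n$ let $A_{\chi,r}=R\langle z/r\rangle$, with the action
\begin{equation}\label{eqAction}
(g\phi)(z)=\chi(a+cz)\,\phi\Big(\frac{b+dz}{a+cz}\Big),\qquad \chi(a+cz):=\chi(a)(1+cz/a)^\kappa .
\end{equation}
This is a locally analytic Banach representation of $I$, and the formula also makes sense for $g=\varpi$. We define $A_{\chi+m,r}$ for $m\in\Z$ in the same way.

In this section sheaves are evaluated on affinoid perfectoid spaces $\Spa(S,S^+)$ over $\PP^1_C$, and we write $S_R=S\hotimes R$. We denote $\cO(1)$ by $\omega$, and the twists by $\det^m$ and $\chi\circ\det$ by $(m)$ and $(\chi)$. On the modular curve these become the modular line bundle and the Tate twists. We use the following equivariant sheaves.
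\begin{itemize}
\item The sheaf $\cA_{\chi,r}$ has sections $S_R\langle z/r\rangle$, and $\cA^\dagger_\chi=\varinjlim_{r>1}\cA_{\chi,r}$.
\item On $\{|\xi|\leq r\}$, the sheaf $\wh^{\chi}$ is $S_R$ with the automorphy factor $\chi(a+c\xi)$.
\item On $\{|\xi|>1/\rho\}:=\bigcup_{s>1/\rho}\{|\xi|\geq s\}$, the sheaf $\wh^{-\chi}$ is $S_R$ with the factor $\chi(d+b/\xi)^{-1}$, where $\chi(d+b/\xi):=\chi(d)(1+b/(d\xi))^\kappa$.
\item On $\{|\xi|\leq s\}$ with $1\leq s<p^n$, and for $\fm\in\Sigma$ of type $(k,\psi)$, the sheaf $\wh_\fm$ is $S\otimes R/\fm$ with the factor $\psi(a)(a+c\xi)^{-k}\det(g)^k$.
\end{itemize}

Identify $\phi(z)$ with the homogeneous function $\chi(u)\phi(v/u)$ of two variables. The function $t=xv-yu$ and the derivation $\nabla=x\partial_u+y\partial_v$ then give maps
\[
t:\cA_{\chi,r}\to\cA_{\chi+1,r}\otimes\omega(-1),\qquad\nabla:\cA_{\chi,r}\to\cA_{\chi-1,r}\otimes\omega ,
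\]
which are equivariant for $I$ and for $\varpi$. We set
\[
\theta=t\circ\nabla:\cA_{\chi,r}\to\cA_{\chi,r}\otimes\omega^2(-1).
\]
In the chart $x=1$ we have $t=z-\xi$ and $\nabla=\kappa-t\partial_z$. In particular $\nabla t^j=(\kappa-j)t^j$. We shall also use the identities
\begin{equation}\label{eqMobius}
\frac{b+dz}{a+cz}-\frac{b+d\xi}{a+c\xi}=\frac{\det(g)\,t}{(a+cz)(a+c\xi)},\qquad\frac{a+cz}{a+c\xi}=1+\fe(g)t,
\end{equation}
where $\fe(g)=c/(a+c\xi)$. On $\{|\xi|\leq r\}$ there is an equivariant map $\ev:\cA_{\chi,r}\to\wh^\chi$ given by $\phi\mapsto\phi(\xi)$. Let $\iota_r$ be the inclusion of this locus.

\begin{lem}\label{LemEval}
On all of $\PP^1$ there is an exact sequence
\[
0\to\cA_{\chi,r}\xrightarrow{\,t\,}\cA_{\chi+1,r}\otimes\omega(-1)\xrightarrow{\ev}\iota_{r*}\wh^{\chi+2}(-1)\to0 .
\]
The same holds with $\chi-1$ in place of $\chi$.
\end{lem}

\begin{proof}
On $\{|\xi|\geq s\}$ with $s>r$ the section $t$ is a unit. So we may assume that $\xi\in S$ and, after rescaling, that $r=1$. At every rank one point of $S$ the Gauss norm of $z-\xi$ is at least $1$. As $S$ is uniform, multiplication by $z-\xi$ on $S\langle z\rangle$ is injective with closed image. Its cokernel is then by definition the ring of the rational subset $\{|\xi|\leq1\}$. Finally apply the exact functor $-\hotimes R$.
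\end{proof}

\subsection{The two regions of the flag variety}

\begin{prop}\label{PropOuter}
On $\{|\xi|>1/\rho\}$, multiplication by $e=(1-z/\xi)^\kappa$ gives an equivariant exact sequence
\[
0\to\wh^{-\chi}(\chi)\xrightarrow{\,e\,}\cA^\dagger_\chi\xrightarrow{\,\theta\,}\cA^\dagger_\chi\otimes\omega^2(-1)\to0 .
\]
With coefficients in $R/(\kappa+1)$, the same holds on $\{|\xi|>1\}$.
\end{prop}

\begin{proof}
Work on $\{|\xi|\geq s\}$ in the chart $y=1$, and take $r<\rho s$. Then $e$ is a unit of $S_R\langle z/r\rangle$, with inverse $(1-z/\xi)^{-\kappa}$. We have $t=-(1-z/\xi)$ and $\nabla=\kappa/\xi+(1-z/\xi)\partial_z$, whence
\[
\theta(e\phi)=-(1-z/\xi)^2\,e\,\partial_z\phi .
\]
On $\varinjlim_{r>1}S_R\langle z/r\rangle$ the operator $\partial_z$ is surjective with kernel $S_R$. This proves exactness. By \eqref{eqMobius} we have $ge=\chi(\det g)\chi(d+b/\xi)^{-1}e$, which is the equivariance. If $\kappa=-1$, then $e$ is a unit as soon as $r<s$.
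\end{proof}

Near $\xi=\infty$ the map $e$ is the highest weight vector map of \cite{RC1}. On the other region we have a division theorem. For $j\geq0$, Weierstrass division by $\kappa-j$ gives a finite dimensional subspace $Q_j\subset R$ and a decomposition $R=(\kappa-j)R\oplus Q_j$ which is orthogonal for the Gauss norm. Let $Q\subset A_{\chi,r}$ be the closure of $\bigoplus_jQ_jz^j$.

\begin{prop}\label{PropDivision}
Let $s<r/\rho$. On $\{|\xi|\leq s\}$ the map
\[
S_R\langle z/r\rangle\oplus(S\hotimes Q)\to S_R\langle z/r\rangle,\qquad(\phi,q)\mapsto\nabla\phi+q,
\]
is an isomorphism, and the norm of its inverse is bounded independently of $S$.
\end{prop}

\begin{proof}
The map is bounded. Since $\nabla z^j=(\kappa-j)z^j+j\xi z^{j-1}$, induction on the degree shows that it is bijective on polynomials in $z$. These are dense, so it remains to bound the inverse on $f_0z^j$ for $f_0\in R$.

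For $0\leq m\leq j$ define $h_m\in R$, $q_m\in Q_{j-m}$ and $f_{m+1}\in R$ recursively by
\[
f_m=(\kappa-j+m)h_m+q_m,\qquad f_{m+1}=-(j-m)h_m .
\]
Then $f_{j+1}=0$, and a telescoping sum gives
\[
f_0z^j=\nabla\Big(\sum_{m=0}^jh_m\xi^mz^{j-m}\Big)+\sum_{m=0}^jq_m\xi^mz^{j-m}.
\]
By orthogonality, $\|q_m\|\leq\|f_m\|$ and $\|h_m\|\leq\|f_m\|/\|\kappa-j+m\|\leq\|f_m\|/\eta$. Lemma \ref{LemBinomial} now gives
\[
\|f_m\|\leq\|f_0\|\,\Big|\binom{j}{m}\Big|\,\Big\|\binom{\kappa-j+m-1}{m}\Big\|^{-1}\leq c_0(m+1)\rho^m\|f_0\| .
\]
The terms of index $m$ in the two sums therefore have norm at most
\[
c_0\max(1,\eta^{-1})\,(m+1)(\rho s/r)^m\,\|f_0\|r^j .
\]
As $\rho s<r$, the factor in front of $\|f_0\|r^j$ is bounded independently of $m$ and $j$.
\end{proof}

\begin{definition}
For $r\leq s<r/\rho$ we define on $\{|\xi|\leq s\}$ the equivariant sheaf
\[
\cL_r=\coker\big(\nabla:\cA_{\chi,r}\to\cA_{\chi-1,r}\otimes\omega\big).
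\]
By Proposition \ref{PropDivision} its sections are $S\hotimes Q$.
\end{definition}

\begin{lem}\label{LemComponents}
For $\fm\in\Sigma$ there are equivariant maps $\alpha_\fm:\wh_\fm\to\cL_r$ on $\{|\xi|\leq s\}$ and $\beta_\fm:\cL_r\to\wh_\fm$ on $\{|\xi|\leq r\}$, compatible with change of $r$, such that:
\begin{enumerate}
\item the map $\prod_\fm\beta_\fm$ is injective;
\item $\beta_\fm\alpha_\fm$ is the identity, and $\beta_{\fm'}\alpha_\fm=0$ for $\fm'\neq\fm$.
\end{enumerate}
\end{lem}

\begin{proof}
On $\{|\xi|\leq r\}$ we have $S_R\langle z/r\rangle=S_R\langle t/r\rangle$. Let $\beta_\fm$ be the coefficient of $t^k$ modulo $\fm$, where $k=k_\fm$. It kills the image of $\nabla$. If all $\beta_\fm$ kill $\sum f_jt^j$, then $f_j=(\kappa-j)h_j$ with $\|h_j\|\leq\|f_j\|/\eta$, so $\sum f_jt^j=\nabla(\sum h_jt^j)$. This proves (1).

By \eqref{eqMobius}, in $\cA_{\chi-1,r}\otimes\omega$ we have
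\[
g\,t^j\equiv\psi(a)(a+c\xi)^{k-2j}\det(g)^j\,t^j\,(1+\fe(g)t)^{k-1-j}\pmod\fm .
\]
For $j<k$ this is a polynomial in $t$ of degree less than $k$, and for $j>k$ it is divisible by $t^{k+1}$. For $j=k$ its leading coefficient is the automorphy factor of $\wh_\fm$. So $\beta_\fm$ is equivariant.

Again by \eqref{eqMobius}, on all of $\{|\xi|\leq s\}$ the section $t^k$ of $\cA_{\chi,r}/\fm$ spans a copy of $\wh_\fm$, and it is killed by $\nabla$. Let $\pi$ generate $\fm$. The snake lemma for multiplication by $\pi$ gives an equivariant map $\wh_\fm\to\cL_r$, which sends $f$ to the class of $\pi^{-1}(\kappa-k)ft^k$. The element $\pi^{-1}(\kappa-k)$ is nonzero at $\fm$ and vanishes at the other zeros of $\kappa-k$. Rescaling this map by a unit of $R/\fm$ gives $\alpha_\fm$.
\end{proof}

\section{Direct images over the modular curve}\label{SecCurve}

\subsection{The Hodge-Tate period map}

Let $e_1,e_2$ be the universal basis of the Tate module over $X_\infty$, and let $x=\HT(e_1)$ and $y=\HT(e_2)$ be their images in $\omega$. The period map of \cite{Sch} is $[x:y]$. The preimages of the discs $\{|\xi|\leq s\}$ and $\{|\xi|\geq s\}$ are affinoid perfectoid and come from affinoids at finite level, by \cite[Theorem III.3.18]{Sch} and translation by $\varpi$. For $1\leq s<p^n$ the first one is $I$-stable and descends to the affinoid $X(s)$. The open set $W$ is the complement of the closed set
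\[
Z=\bigcap_{s>1/\rho}X(s).
\]

We pull back the sheaves of Section \ref{SecFlag} to $X_\infty$ and descend them to the pro-Kummer-\'etale site of $X$, keeping their names. The modular sheaves are $\omega^{\pm\chi}=\lambda_*\wh^{\pm\chi}$ and $\omega_\fm=\lambda_*\wh_\fm$. This is the perfectoid description of overconvergent forms used in \cite{CHJ,RC1}. If $x'$ is a close enough approximation of $x$ at finite level, then $(x/x')^{-\kappa}$ is a generator of $\wh^\chi$ fixed by an open subgroup of $I$. So $\wh^\chi$ becomes $\Oh\hotimes R$ on a finite Kummer-\'etale cover. The same holds for $\wh^{-\chi}$ over each affinoid of $W$, using $y$.

The double coset of $\varpi$ defines an operator $U$ on all the cohomology groups below. (On $\wh^{-\chi}(\chi)$ the action is transported through $e$, which $\varpi$ fixes.) It is the normalized operator $U_p^t$ of \cite{RC1}. On sections of $\omega^{\chi+2}(-1)$ it is the usual $U_p$ up to a tame diamond operator, the factor $1/p$ coming from $\det^{-1}$. On sections of $\omega_\fm$ it is accordingly $p^{k_\fm+1}U_p$. All our maps are defined over $\Q_p$ and are equivariant for $I$ and $\varpi$. They therefore commute with $G_{\Q_p}$, with $U$ and with the Hecke operators away from $p$.

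\begin{lem}\label{LemConnected}
For $1\leq s<p^n$, every connected component of $X(s)$ meets $X(1)$.
\end{lem}

\begin{proof}
Suppose that a component $V$ does not. In the Berkovich space of $X$, the $X(s')$ with $s'>s$ form a basis of neighbourhoods of $X(s)$. So for $s'$ close to $s$, the component $V'$ of $X(s')$ containing $V$ does not meet $X(1)$. Over $V'$ the function $1/\xi$ is a unit whose absolute value is $I$-invariant. Approximating it at finite level and taking a norm, we find $f\in\cO(V')$ and $N\geq1$ with $|f|=|\xi|^{-N}$. The Shilov boundary of $V'$ lies in its topological boundary in $X$, where $|\xi|=s'$. By the maximum principle $|\xi|\geq s'$ on $V'$. This contradicts $V\subset V'$.
\end{proof}

\subsection{The geometric Sen operator}

Call an $\Oh$-module $\cF$ on an open subset of $X$ \emph{analytic} if, locally on $X$, the following holds: its pullback to $X_\infty$ is $\Oh\hotimes F$ for a $\Q_p$-Banach space $F$ with unit ball $F^0$, and $(g-1)F^0\subset p(\Oh^+\hotimes F^0)$ for all $g$ in an open subgroup of $I$. Such sheaves are relative locally analytic in the sense of \cite[Definition 1.0.1]{RC2}. The sheaves $\cA_{\chi+m,r}$ and $\wh^{\pm\chi}$ are analytic. So is $\cL_r$, because the projection onto $S\hotimes Q$ in Proposition \ref{PropDivision} is bounded. We identify $\Omega^1_X(\log)$ with $\omega^2$ by the Kodaira-Spencer map.

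\begin{theo}[{\cite[\S3]{Pan}, \cite[Theorems 1.0.3 and 1.0.4, \S3.2]{RC2}}]\label{TheoSen}
An analytic sheaf $\cF$ carries a functorial $\Oh$-linear operator $\theta_\cF:\cF\to\cF\otimes\omega^2(-1)$, compatible with Tate twists and with twists by line bundles of $X$, such that:
\begin{enumerate}
\item $R^i\lambda_*\cF=0$ for $i\geq2$, and $\theta_\cF$ induces zero on every $R^i\lambda_*\cF$;
\item if $\theta_\cF=0$, then Kummer-\'etale locally $\cF$ is a completed direct sum of copies of $\Oh$;
\item if $\cF$ comes from a locally analytic Banach representation of $I$, then $\theta_\cF$ is the action of a section of $\mathfrak{gl}_2\otimes\Oh\otimes\omega^2(-1)$ which does not depend on the representation.
\end{enumerate}
\end{theo}

Part (1) holds on the analytic site by the local form of the cited results. Over a small affinoid of a finite Galois cover of $X$, they compute the cohomology of $\cF$ from a two-term complex with differential $\theta_\cF$, by taking invariants under a finite group.

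By \cite[Theorem 4.1.2]{RC1}, the Hodge-Tate sequence
\[
0\to\omega^{-1}\otimes\Oh(1)\xrightarrow{\,t\,}T_pE\otimes\Oh\xrightarrow{\ev}\omega\otimes\Oh\to0
\]
is, up to sign, a twist of the Faltings extension. We draw two consequences. First, the Sen operator of $T_pE\otimes\Oh$ is $\pm t\circ\ev$, which is the action of the vector field $\pm(xv-yu)(x\partial_u+y\partial_v)$ on linear forms. By (3), the Sen operator of $\cA_{\chi,r}$ is $\pm\theta$.

Second, by \eqref{eqMobius} the class of the Hodge-Tate sequence is the cocycle $\fe$. Hence cup product with $\fe$ is an isomorphism
\begin{equation}\label{eqFaltings}
\omega^{\chi+2}(-1)\xrightarrow{\sim}R^1\lambda_*\wh^\chi\qquad\text{on }X(r).
\end{equation}
Indeed, this can be checked on a finite Galois cover where $\wh^\chi$ is trivial, as in the proof of \cite[Lemma 4.2.1]{RC1}. Composing $\ev$ with the inverse of \eqref{eqFaltings}, we get a map of sheaves on $X$
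\[
\es:R^1\lambda_*\cA_{\chi,r}\to\iota_{r*}\omega^{\chi+2}(-1).
\]

\begin{lem}\label{LemJets}
Let $m\in\{0,1\}$. Let $\phi$ be a section of $\cA_{\chi+m,r}\otimes\omega^{2-m}(-1)$ over the preimage in $X_\infty$ of an open subset of $X(r)$, and assume that $f=\phi(\xi)$ is $I$-invariant. Then the coefficient of $t$ in $g\phi-\phi$ is a cocycle with values in $\wh^\chi$ which is cohomologous to $(\kappa+m)f\fe(g)$.
\end{lem}

\begin{proof}
Write $\phi=\phi_0+t\phi_1$, where $\phi_0$ is the constant function of $z$ with value $f$. Since $t$ is equivariant, $t\phi_1$ contributes the coboundary of $\phi_1(\xi)$. The invariance of $f$ and \eqref{eqMobius} give $g\phi_0=f\,(1+\fe(g)t)^{\kappa+m}$.
\end{proof}

\subsection{Computation of the direct images}

\begin{prop}\label{PropImages}
\begin{enumerate}
\item On $W$ we have $\lambda_*\cA^\dagger_\chi=\omega^{-\chi}(\chi)$ and $R^1\lambda_*\cA^\dagger_\chi=0$.
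\item Let $r\leq s<r/\rho$. On $X(s)$ we have $\lambda_*\cA_{\chi,r}=0$, and there is an exact sequence
\[
0\to\lambda_*\cL_r\to R^1\lambda_*\cA_{\chi,r}\xrightarrow{\es}\iota_{r*}\omega^{\chi+2}(-1).
\]
\item Take coefficients in $R/(\kappa+1)$, and let $i$ be the inclusion of the closed set $\bigcap_{r>1}X(r)$ in $X$. Then $\es$ induces an isomorphism $R^1\lambda_*\cA^\dagger_\chi\cong i_*i^{-1}\omega^{\chi+2}(-1)$.
\end{enumerate}
\end{prop}

\begin{proof}
The functors $R^i\lambda_*$ commute with filtered colimits. So Theorem \ref{TheoSen} (1) also applies to $\cA^\dagger_\chi$.

(1) In the long exact sequence attached to Proposition \ref{PropOuter}, the maps induced by $\theta$ vanish. This gives the first equality. It also shows that $R^1\lambda_*\cA^\dagger_\chi\otimes\omega^2(-1)$ injects into $R^2\lambda_*\wh^{-\chi}(\chi)=0$.

(2) On $X(s)$ both $\nabla$ and $t$ are injective, by Proposition \ref{PropDivision} and Lemma \ref{LemEval}. So $\theta$ is injective, and its cokernel $\cQ$ is an extension
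\begin{equation}\label{eqQ}
0\to\cL_r\xrightarrow{\,t\,}\cQ\xrightarrow{\ev}\iota_{r*}\wh^{\chi+2}(-1)\to0 .
\end{equation}
On $\lambda_*\cA_{\chi,r}$ the map $\theta$ is both injective and zero, so this sheaf vanishes. As $\theta$ is also zero on $R^1\lambda_*$, the connecting map is an isomorphism $\partial:\lambda_*\cQ\to R^1\lambda_*\cA_{\chi,r}$. In view of \eqref{eqQ}, it remains to show that $\es\circ\,\partial=\ev$.

This is a local question on $X(r)$, where $\theta$ is split injective over $X_\infty$. Lift a section of $\lambda_*\cQ$ to a section $\phi$ of $\cA_{\chi,r}\otimes\omega^2(-1)$ over $X_\infty$. Then $\partial\phi$ is the class of the cocycle $\phi_g$ defined by $\theta\phi_g=g\phi-\phi$. The coefficient of $t$ in $\theta\phi_g$ is $\kappa\,\phi_g(\xi)$. Lemma \ref{LemJets} with $m=0$ gives $\kappa\cdot\es(\partial\phi)=\kappa\cdot\phi(\xi)$. Since $\kappa$ is not a zero divisor on $\omega^{\chi+2}$, the claim follows.

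(3) The argument of (1) shows that $R^1\lambda_*\cA^\dagger_\chi$ vanishes on $\{|\xi|>1\}$. Let $1<r'<r$ and work on $X(r')$. The kernel $\cA'$ of $\ev:\cA_{\chi,r}\to\wh^\chi$ is $\cA_{\chi-1,r}\otimes\omega^{-1}(1)$, which is analytic. Hence $R^2\lambda_*\cA'=0$. So $\es$ is surjective, and its kernel is the image of $R^1\lambda_*\cA'$.

Now $\theta t^j=-(j+1)t^{j+1}$, and $|j+1|^{-1}(r'/r)^j$ is bounded. Therefore the inclusion $\cA'\to\cA_{\chi,r'}$ factors through the injective map $\theta:\cA_{\chi,r'}\otimes\omega^{-2}(1)\to\cA_{\chi,r'}$. It follows that the kernel of $\es$ maps to zero in $R^1\lambda_*\cA_{\chi,r'}$. Passing to the colimit, $\es$ is an isomorphism on the stalks at the points of $\bigcap_rX(r)$.
\end{proof}

\begin{lem}\label{LemIdentity}
A section of $\lambda_*\cL_r$ over $X(s)$ which vanishes on $X(1)$ is zero.
\end{lem}

\begin{proof}
The derivation $x\partial_u+y\partial_v$ kills $xv-yu$, so $t\circ\nabla=\nabla\circ t$. Hence the Sen operator of $\cA_{\chi-1,r}\otimes\omega$ takes values in the image of $\nabla$, and $\theta_{\cL_r}=0$ by functoriality. By Theorem \ref{TheoSen} (2), a section of $\lambda_*\cL_r$ is given Kummer-\'etale locally by a family of analytic functions on a smooth curve. If it vanishes on a nonempty open subset of a connected component of $X(s)$, it therefore vanishes on that component. We conclude by Lemma \ref{LemConnected}.
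\end{proof}

\section{Eichler-Shimura sequences}\label{SecES}

\subsection{The overconvergent sequence}

Let $j:W\to X$ be the inclusion, so that $H^1_c(W,-)=H^1(X,j_!-)$. For every $r>1$ the set $Z$ lies in some $X(s)$ with $s<r/\rho$. So Proposition \ref{PropImages} gives
\[
\lambda_*\cA^\dagger_\chi=j_!\,\omega^{-\chi}(\chi).
\]
The space $X$ is spectral of Krull dimension one, hence of cohomological dimension at most one \cite{Sche}. The Leray spectral sequence therefore gives an exact sequence
\begin{equation}\label{eqLeray}
0\to H^1_c(W,\omega^{-\chi})(\chi)\to H^1(X,\cA^\dagger_\chi)\to H^0(X,R^1\lambda_*\cA^\dagger_\chi)\to0 .
\end{equation}

\begin{definition}
Let $\ES^\vee$ be the first map of \eqref{eqLeray}. Let
\[
\ES_r:H^1(X,\cA_{\chi,r})\to H^0(X(r),\omega^{\chi+2})(-1)
\]
be the map induced by $\es$, and let $\ES=\varinjlim_{r>1}\ES_r$.
\end{definition}

As in \cite[Lemma 4.2.1]{RC1}, these maps are induced by the highest weight vector and by evaluation. So, up to a nonzero normalizing constant, they extend the maps of \eqref{eqRC}. By \eqref{eqLeray} we have $\ES\circ\ES^\vee=0$. The splitting exists for each radius separately, including the radius $r=1$ which occurs in \eqref{eqRC}.

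\begin{lem}\label{LemSplit}
For $1\leq r<\rho p^n$ let $\sigma_r:H^0(X(r),\omega^{\chi+2})(-1)\to H^1(X,\cA_{\chi,r})$ be the connecting map of Lemma \ref{LemEval}. Then $\ES_r\circ\,\sigma_r=\kappa+1$.
\end{lem}

\begin{proof}
Over the preimage of $X(r)$ in $X_\infty$, lift a form $f$ to the constant function $\phi_0$ of $z$. The restriction of $\sigma_r(f)$ to $X(r)$ is the class of $t^{-1}(g\phi_0-\phi_0)$. Its value at $z=\xi$ is the coefficient of $t$ in $g\phi_0-\phi_0$. Apply Lemma \ref{LemJets} with $m=1$.
\end{proof}

\begin{theo}\label{TheoMain}
Let $\cV$ be a disc of weights and let $n$ satisfy \eqref{eqLevel}. The complex \eqref{eqMain} has the following properties.
\begin{enumerate}
\item $\ES^\vee$ is injective and $\ES$ is surjective.
\item Its middle homology is $\cE=\varinjlim_{r>1}H^0(X(1/\rho)^\dagger,\lambda_*\cL_r)$. The maps $\alpha_\fm$ and $\beta_\fm$ give injections
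\[
\bigoplus_{\fm\in\Sigma}H^0(X(1/\rho)^\dagger,\omega_\fm)\to\cE\to\prod_{\fm\in\Sigma}H^0(X(1)^\dagger,\omega_\fm),
\]
whose composition is restriction.
\item The map $\sigma=\varinjlim_r\sigma_r$ satisfies $\ES\circ\,\sigma=\kappa+1$.
\item The complex is exact if and only if $\Sigma=\emptyset$. In that case it has a Galois and Hecke equivariant splitting.
\item For $1/\rho<s<p^n$ put $W_s=X\smallsetminus\bigcap_{s'>s}X(s')$. Then the map $H^1_c(W_s,\omega^{-\chi})\to H^1_c(W,\omega^{-\chi})$ is not surjective.
\end{enumerate}
\end{theo}

\begin{proof}
Part (3) is Lemma \ref{LemSplit}, and the injectivity in (1) is part of \eqref{eqLeray}.

We prove that $\ES$ is surjective. With coefficients in $R/(\kappa+1)$ it is surjective, by Proposition \ref{PropImages} (3) and the Leray spectral sequence. Moreover $H^2(X,\cA_{\chi,r})=0$, by the primitive comparison theorem as in \cite[Lemma 3.3.5]{RC1} and because $Y$ is an affine curve. So every class with coefficients in $R/(\kappa+1)$ lifts to $H^1(X,\cA^\dagger_\chi)$. Given a form $f$, we can therefore find a class $v$ such that $f-\ES(v)$ vanishes modulo $\kappa+1$. As a function on $X_\infty$ it equals $(\kappa+1)f'$, and $f'$ is again a form because $\kappa+1$ is not a zero divisor. Then $f=\ES(v+\sigma f')$.

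For (2), the sequence \eqref{eqLeray} identifies $\cE$ with the kernel of $\es$ on $H^0(X,R^1\lambda_*\cA^\dagger_\chi)$. By Proposition \ref{PropImages} (1), the sheaf $R^1\lambda_*\cA^\dagger_\chi$ is supported on $Z$. Hence
\[
H^0(X,R^1\lambda_*\cA^\dagger_\chi)=\varinjlim_{r>1}\ \varinjlim_{1/\rho<s<r/\rho}H^0(X(s),R^1\lambda_*\cA_{\chi,r}).
\]
The formula for $\cE$ now follows from Proposition \ref{PropImages} (2). The second arrow in the statement is injective by Lemmas \ref{LemComponents} (1) and \ref{LemIdentity}. The composition is restriction by Lemma \ref{LemComponents} (2), and restriction is injective by Lemma \ref{LemConnected}.

For (4), each $\omega_\fm$ is a nonzero vector bundle on the affinoids $X(s)$, so it has nonzero overconvergent sections. By (2), $\cE=0$ if and only if $\Sigma=\emptyset$. The image of $\kappa$ is open, and $-1$ is a limit of positive integers. So if $\Sigma=\emptyset$, then $\kappa+1$ is a unit of $R$ and $\sigma/(\kappa+1)$ is a splitting.

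It remains to prove (5). Let $X^{<s}=\bigcup_{s'<s}X(s')$. Each connected component of $X$ meets both $X(1)$ and $W_s$. Following a path between them in the Berkovich space, we find a connected component $V$ of $W\cap X^{<s}$ which meets every $X(s')$ with $s'>1/\rho$. Choose a point $o\in V(C)$ which is not a cusp. Near $o$ the sheaf $\omega^{-\chi}$ is $\cO\hotimes R$, so a simple pole at $o$ defines a class in $H^1(X,j_!\omega^{-\chi})$. Suppose that this class comes from $W_s$. Then it vanishes on $X^{<s}$, so $j_!\omega^{-\chi}(o)$ has a section on $X^{<s}$ with a pole at $o$. This section is zero on a neighbourhood of $Z$, hence on a nonempty open subset of $V$, hence on all of $V$. This is a contradiction.
\end{proof}

\begin{cor}\label{CorSlope}
Suppose that the terms of \eqref{eqMain} have slope $\leq h$ decompositions for $U$, as happens on a small enough disc around any given weight. Then the slope $\leq h$ part of \eqref{eqMain} is exact at both ends, and its middle homology is
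\[
\cE^{\leq h}=\bigoplus_{\fm\in\Sigma,\ k_\fm+1\leq h}H^0(X(1)^\dagger,\omega_\fm)^{U_p\text{-slope}\,\leq\,h-k_\fm-1}.
\]
\end{cor}

\begin{proof}
Slope decompositions pass to homology, and taking the slope $\leq h$ part is exact. On $\omega_\fm$ we have $U=p^{k_\fm+1}U_p$, and $U_p$ has non-negative slopes. So Theorem \ref{TheoMain} (2) embeds $\cE^{\leq h}$ in the displayed finite sum. Conversely, $U$ sends sections on $X(s)$ to sections on $X(s')$ whenever $s'\leq ps$ and $s'<p^n$. Forms of finite slope therefore extend to $X(1/\rho)^\dagger$, and lie in $\cE$.
\end{proof}

\subsection{The integral sequence}\label{SubsecIntegral}

Now $n\geq1$ is arbitrary, $\chi:\Z_p^\times\to\Lambda^\times$ is the tautological character, and tensor products are over $\Z_p$. Let $\Bb=T\ltimes\Nb\subset I$ be the lower triangular subgroup, where $T$ is the diagonal torus and $\Nb\cong p^n\Z_p$. It is the stabilizer of $z=0$. Put $X'=X_\infty/\Bb$. Let $Z'\subset|X'|$ be the closed subset $\{\xi=0\}$, and let $W'$ be its complement. We write $\lambda'$ for the projection from the pro-Kummer-\'etale site of $X'$ to $|X'|$.

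Let $P$ be a discrete $\Lambda$-module of finite cardinality. Formula \eqref{eqAction} makes $A(P)=\mathscr{C}(\Z_p,P)$ a smooth representation of $I$. It is induced from the module $P$ on which $\Bb$ acts by $\chi(a)$. Let $\cP=P\otimes\cO^+$ be the corresponding sheaf on $X'$. Over $W'$ the section $y$ generates $\omega$. For $g\in\Bb$ we have $gy=dy$ and $\chi(a)=\chi(d)^{-1}\chi(\det g)$. So $\lambda'_*\cP|_{W'}$ is the sheaf of integral modular forms of weight $-\chi$ with coefficients in $P$, twisted by $(\chi)$. We put
\[
\mathbb{H}(P)=H^1_{\text{\'et}}(Y,A(P))\otimes\cO_C,\qquad\mathbb{N}(P)(\chi)=H^1_c(W',\lambda'_*\cP).
\]

Let $\Ig\subset X_\infty$ be the part of the ordinary locus on which $\xi=0$, and let $\VV$ be its ring of power bounded functions. We recall its structure \cite{Kat,Sch,Heu}.
\begin{itemize}
\item[(a)] The ring $\VV$ is the completed union of the rings $\VV_j$ of power bounded functions on $\Ig/\Nb^{p^j}$. The formal spectrum of $\VV_0$ is a pro-finite \'etale $T$-torsor over the affine formal ordinary locus. It is the Igusa tower together with a choice of basis of $\Z_p(1)$.
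\item[(b)] The element $\varpi$ gives $T$-equivariant isomorphisms $\VV_j\cong\VV_{j+1}$. The normalized trace $\tau=p^{-1}\mathrm{Tr}$ is a retraction $\VV_{j+1}\to\VV_j$, and $U_p=\tau\circ\varpi$ on $\VV_0$.
\item[(c)] The norm of an element of $\VV_j$ is the supremum of the norms of the coefficients of its expansions at the cusps. If $q$ is a parameter at a cusp for $\VV_0$, these expansions are series in $q^{1/p^j}$, and a generator $\gamma$ of $\Nb$ multiplies $q^{1/p^j}$ by a primitive $p^j$-th root of unity.
\end{itemize}
The module of $p$-adic modular forms of weight $\chi+m$ with coefficients in $P$ is $\MM_{\chi+m}(P)=(P\otimes\VV_0)^T$, where $T$ acts on $P$ by $\chi(a)a^m$. We put
\[
\mathbb{J}(P)=\bigoplus_{j\geq1}\MM_{\chi+2}(P)^{U_p=0}/(\zeta_{p^j}-1).
\]
Finally, let $\Lambda_i=(\Z/p^i)[(\Z/p^i)^\times]$. We define $\mathbb{H}$, $\mathbb{N}$, $\MM_{\chi+m}$ and $\mathbb{J}$ as the inverse limits over $P=\Lambda_i$. The module $\mathbb{J}$ is the completed direct sum of Theorem \ref{TheoIntroB}.

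\begin{lem}\label{LemIgusa}
We have $H^1(\Bb,P\otimes\VV)=(\MM_{\chi+2}(P)\oplus\mathbb{J}(P))(-1)$. Moreover $H^0(\Bb,\Lambda_i\otimes\VV)$ is the direct sum of $\MM_\chi(\Lambda_i)$ and of an inverse system with zero transition maps.
\end{lem}

\begin{proof}
For $j\geq1$ put $\VV'_j=\ker(\tau:\VV_j\to\VV_{j-1})$. By (a) and (b),
\[
P\otimes\VV=(P\otimes\VV_0)\oplus\bigoplus_{j\geq1}P\otimes\VV'_j,
\]
and $\varpi^j$ identifies $\VV_0^{U_p=0}$ with $\VV'_j$. The expansions of elements of $\VV'_j$ only involve the $q^{m/p^j}$ with $p\nmid m$. By (c), $\gamma-1$ multiplies norms on $\VV'_j$ by $|\zeta_{p^j}-1|$. It is bijective on $\VV'_j[1/p]$, since $\gamma$ has finite order and no fixed vector there. Hence on $\VV'_j$ it is $\zeta_{p^j}-1$ times an automorphism. We obtain
\begin{align*}
H^0(\Nb,P\otimes\VV)&=(P\otimes\VV_0)\oplus\bigoplus_{j\geq1}(P\otimes\cO_C)[\zeta_{p^j}-1]\otimes_{\cO_C}\VV'_j,\\
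H^1(\Nb,P\otimes\VV)&=\Big((P\otimes\VV_0)\oplus\bigoplus_{j\geq1}P\otimes\VV'_j/(\zeta_{p^j}-1)\Big)\otimes\Hom(\Nb,\Z_p).
\end{align*}

By (a) and \'etale descent on an affine scheme, $P'\otimes_{\cO_C}\VV_0$ has no higher $T$-c ohomology for any smooth $\cO_C[T]$-module $P'$ killed by a power of $p$. Each $\VV'_j$ is $T$-equivariantly isomorphic to a direct summand of $\VV_0$. So both modules above are $T$-acyclic, and the cohomology of $\Bb$ is obtained by taking $T$-invariants. The torus acts on $\Hom(\Nb,\Z_p)$ by $a/d=a^2/\det$, which gives the first assertion. For the second, the $(\zeta_{p^j}-1)$-torsion of $\Lambda_{i+1}\otimes\cO_C$ is divisible by $p^i$, so it maps to zero in $\Lambda_i\otimes\cO_C$.
\end{proof}

\begin{theo}\label{TheoIntegral}
For every finite $P$ there is an exact sequence of almost $\cO_C$-modules
\begin{equation}\label{eqFinite}
\mathbb{N}(P)(\chi)\to\mathbb{H}(P)\to(\MM_{\chi+2}(P)\oplus\mathbb{J}(P))(-1)\to0 .
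\end{equation}
In the limit there is an exact sequence of almost modules
\[
0\to\MM_\chi\to\mathbb{N}(\chi)\to\mathbb{H}\to(\MM_{\chi+2}\oplus\mathbb{J})(-1)\to0 .
\]
Both are equivariant for $G_{\Q_p}$ and for the Hecke operators away from $p$.
\end{theo}

\begin{proof}
We work with almost modules throughout. The representation $A(P)$ is a union of finite ones. So purity and the primitive comparison theorem \cite[Theorems 4.6.1 and 6.2.1]{DLLZ}, followed by Shapiro's lemma, give
\[
R\Gamma_{\text{\'et}}(Y,A(P))\otimes\cO_C=R\Gamma(X,A(P)\otimes\cO^+)=R\Gamma(|X'|,R\lambda'_*\cP).
\]
We compute $R\lambda'_*\cP$ on $W'$ and on $Z'$.

The space $W'$ is perfectoid, and over it $X_\infty\to X'$ is a pro-finite \'etale torsor, also at the cusps. This is Scholze's theorem on the anticanonical tower \cite[\S III.2]{Sch}, translated by powers of $\varpi$ as in \cite{Lud}. By almost purity, $R^i\lambda'_*\cP$ vanishes on $W'$ for $i>0$, and $\lambda'_*\cP|_{W'}$ is exact in $P$. The spectral space $|X'|$ has dimension one, so $H^2_c(W',-)=0$. Hence $H^2_c(W',R\lambda'_*\cP)=0$, and the functor $P\mapsto\mathbb{N}(P)$ preserves surjections.

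The set $Z'$ is the intersection of the images of the affinoid perfectoid spaces $\{|\xi|\leq p^{-m}\}\subset X_\infty$. Therefore
\[
R\Gamma(Z',R\lambda'_*\cP)=R\Gamma\Big(\Bb,\ P\otimes\varinjlim_m\cO^+(\{|\xi|\leq p^{-m}\})\Big).
\]
The completion of this colimit is the ring of integral functions of the affinoid perfectoid space $\{\xi=0\}$. Inside it, $\Ig$ is the rational subset $\{|f|\geq1\}$ for a lift $f$ of a power of the Hasse invariant. All the rank one points of $\{\xi=0\}$ are ordinary by \cite[Lemma III.3.6]{Sch}, so $f$ already has a power bounded inverse. Thus the two spaces have the same ring of functions, and
\[
R\Gamma(Z',R\lambda'_*\cP)=R\Gamma(\Bb,P\otimes\VV).
\]

The long exact sequence of the pair $(W',Z')$ now reads
\begin{multline*}
H^0_{\text{\'et}}(Y,A(P))\otimes\cO_C\to H^0(\Bb,P\otimes\VV)\to\mathbb{N}(P)(\chi)\\
\to\mathbb{H}(P)\to H^1(\Bb,P\otimes\VV)\to0 .
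\end{multline*}
With Lemma \ref{LemIgusa} this proves \eqref{eqFinite}.

Now take $P=\Lambda_i$. The geometric monodromy group is $I\cap\SL_2(\Z_p)$. Its invariants in $A(\Lambda_i)$ are the constant functions with values in $\Lambda_i^{\Z_p^\times}$. These are multiples of the norm element, so they form a pro-zero system. Let $\mathbb{K}_i$ be the image of $\mathbb{N}(\Lambda_i)(\chi)$ in $\mathbb{H}(\Lambda_i)$. By Lemma \ref{LemIgusa}, the sequences
\begin{gather*}
0\to\MM_\chi(\Lambda_i)\to\mathbb{N}(\Lambda_i)(\chi)\to\mathbb{K}_i\to0,\\
0\to\mathbb{K}_i\to\mathbb{H}(\Lambda_i)\to(\MM_{\chi+2}(\Lambda_i)\oplus\mathbb{J}(\Lambda_i))(-1)\to0
\end{gather*}
are exact up to pro-zero systems. The systems $\MM_\chi(\Lambda_i)$ and $\mathbb{N}(\Lambda_i)$ have surjective transition maps, and hence so does $\mathbb{K}_i$. So both sequences stay exact in the limit. All the constructions commute with $G_{\Q_p}$ and with the correspondences away from $p$.
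\end{proof}

\begin{remark}
The first component of $\mathbb{H}\to(\MM_{\chi+2}\oplus\mathbb{J})(-1)$ restricts a class to the ordinary locus, evaluates it at $z=\xi=0$, and takes the coefficient of the cocycle $c/p^n$ of $\Nb$. As $\fe(g)=c$ on $\Nb$, it is given by the same rule as $p^n\ES$. Since $P$ is arbitrary, \eqref{eqFinite} also applies to torsion weights, for instance to weights with values in $\mathbb{F}_p[w]/(w^m)$.
\end{remark}

\subsubsection{Previous works in the literature}

The perfectoid construction of an overconvergent Eichler-Shimura map is due to Chojecki-Hansen-Johansson \cite{CHJ}. For distributions and $p>2$, Andreatta-Iovita \cite{AI} proved that the map of \cite{AIS} is surjective in slope at most an integer $h$ when $\prod_{i=0}^{h-1}(\kappa-i)$ is invertible. For the principal series, Theorem \ref{TheoMain} gives surjectivity with no condition on the slope or on the disc, and shows that the arithmetic weights contribute only in the middle. Diao-Rosso-Wu \cite{DRW} obtained a decomposition for $\mathrm{GSp}_4$ near suitable points of the eigenvariety.

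The results closest to Theorem \ref{TheoMain} are those of Pan \cite[\S5]{Pan} and Pilloni \cite[\S5]{Pil}. For one character of the Borel subalgebra, they relate the corresponding part of locally analytic completed cohomology to coherent cohomology on the two Bruhat cells. The method of computing the kernel and the cokernel of the geometric Sen operator along the flag variety is theirs. The classes $\sigma(f)$ are represented by $f/(z-\xi)$, and are a form at finite level of the classes that Howe \cite{How} attaches to overconvergent forms. What we add is the treatment of families at a fixed level and radius, the sharp support $|\xi|>1/\rho$, and the description of $\cE$. All three rest on Proposition \ref{PropDivision}. When $\Sigma=\emptyset$, that proposition is a version in families of a principle of Dwork and Robba: a first order operator is invertible on a disc if the radius of convergence of its solutions is constant and smaller than the radius of the disc.

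For the ordinary part, an integral $\Lambda$-adic Eichler-Shimura theory is due to Ohta \cite{Oht}. The computation in Lemma \ref{LemIgusa} follows the computation by Tate and Faltings for the perfectoid torus. Related $q$-expansions of classes in completed cohomology appear in the work of Colmez-Wang \cite{CW}.

\end{document}
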